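# Quasi-Solitons as Critical Nuclei in a Dissipative System with Time Lag

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tanh car-following model with time lag on the infinite line, for square-summable disturbances of any size of a linearly stable uniform flow. Either the number of congested cars grows without bound, or the disturbance resolves into finitely many (possibly zero) copies of the known one-quasi-soliton, all with Whitham's velocity. The one-quasi-soliton is the barrier between decay and congestion. Below its energy, which we compute explicitly, a single inequality for the initial data decides the outcome. Contrary to an earlier inference from simulations, it is unstable for all parameter values.

PACS numbers: 05.45.Yv, 02.30.Ks, 45.70.Vn

Igarashi, Itoh, Nakanishi, Ogura and Yokokawa [1] constructed a shock wave and a one-quasi-soliton (one-QS) solution of the infinite system

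$$\dot x_n(t+\tau)=\xi+\eta\tanh\frac{\Delta x_n(t)-\rho}{2A},\qquad \Delta x_n=x_{n-1}-x_n,\tag{1}$$

where $\tau,\eta,A>0$. They assumed Whitham's relation [2], by which each car repeats the motion of its leader after a time $2\tau$. This reduces (1) to the Hirota lattice. They argued from simulations that both solutions are stable for suitable parameters. They left open the origin of Whitham's relation, the existence of two-QS solutions and of QS's with different velocities, and the labelling of initial conditions by their fate.

Related work on (1) has produced elliptic waves [3], a stable and an unstable branch on a circuit, distinguished numerically [4], and further shocks [5]. For second-order optimal velocity models, travelling waves were recently constructed for steep velocity functions [6], and critical amplitudes were estimated for a step function [7]. We know of no published theorem on the fate of general large disturbances of (1) on the infinite line.

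This letter gives such a theorem and answers the above questions for localized disturbances. We combine the potential-well method of Payne and Sattinger [8] with concentration–compactness [9]. Our energy was suggested by the Lyapunov functions of symmetric networks [10], and its main part is the Lebowitz–Penrose free energy [11]. Critical droplets of that functional have been studied, for a different evolution equation, in [12].

We measure time in units of $\tau$ and put $\beta=\eta\tau/2A$ and $M_n=\tanh[(\Delta x_n-\rho)/2A]$. For a uniform flow with headway $h$, let $\theta=(h-\rho)/2A$ and $m=\tanh\theta$. By the reflection symmetry about $\rho$ we may take $m\ge0$. The disturbance $r_n=(h-\Delta x_n)/2A$ obeys

$$\dot r_n(t)=\beta\,[u_{n-1}(t-1)-u_n(t-1)],\qquad u_n=m-M_n=W(r_n),\tag{2}$$

with $W(r)=m-\tanh(\theta-r)$. An *initial datum* is any $r\in C([-2,0];\ell^2(\mathbb Z))$. Only its part on $[-1,0]$ affects the future. Since $0<W'\le1$, stepwise integration gives a unique global solution, continuous in $\ell^2$. Define

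$$\beta_0=\frac{\theta}{2m},\qquad \beta_c=\frac1{2(1-m^2)},\tag{3}$$

with $\beta_0=1/2$ if $m=0$. **We assume $\beta<\beta_c$**, the range of linear stability [4].

For $\beta_0<\beta<\beta_c$, the one-QS of [1] is $u_n(t)=Q(t-2n)$, where

$$Q(\sigma)=\frac{k}{2\beta}\,p_d(k\sigma),\quad p_d(x)=\frac{\sinh d}{\cosh x+\cosh d},\quad \frac{k}{\sinh k}=\frac\beta{\beta_c},\quad m\tanh d=\tanh\frac k2 .\tag{4}$$

Here $k,d>0$, and $d=2|\delta|$ in the notation of [1]. The condition $\beta>\beta_0$ is equivalent to $k<2\theta$.

To state the results, let

$$\Psi(u)=\frac{1+M}2\ln\frac{1+M}{1+m}+\frac{1-M}2\ln\frac{1-M}{1-m},\qquad M=m-u,\tag{5}$$

on $I=[m-1,m+1]$. Then $\Psi'=W^{-1}$, $\Psi''=1/(1-M^2)\ge1$, and $\Psi(u)=\beta_cu^2+O(u^3)$. For $U\in L^2(\mathbb R)$ with values in $I$, put $(JU)(\sigma)=\int_{\sigma-1}^{\sigma+1}U$ and

$$S[U]=\int\Psi(U),\qquad G[U]=\frac12\int U\,JU,\qquad F[U]=S[U]-\beta G[U].\tag{6}$$

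In the $L^2$ norm, $G[U]\le\|U\|^2\le2S[U]$.

We join the recent histories of all cars into one profile, by setting $U_t(s-2n)=u_n(s)$ for $t-2<s\le t$. The entropy is $S(t)=S[U_t]$, and the energy is

$$E(t)=F[U_t]+\frac1{2\beta}\sum_n\mu_n(t)^2,\qquad \mu_n(t)=r_n(t)-\beta\,(JU_t)(t-2n).\tag{7}$$

Their values on the one-QS turn out to be

$$S_*=k-2md+\Lambda,\qquad E_*=k-2md+\frac\Lambda2,\qquad \Lambda=\frac1{4\beta}\int_{-k}^k[c(y+2d)-c(y)]\,dy,\tag{8}$$

where $c(y)=y\coth(y/2)$.

For $\beta>1/2$, the stable free-flow branch is $M>m_c=\sqrt{1-1/(2\beta)}$. We call a car *congested* if $M_n<m_c$, and use the averaged count

$$Z(t)=\frac12\int_{t-2}^t\#\{n:M_n(s)<m_c\}\,ds.\tag{9}$$

**Theorem 1.** *For every initial datum, exactly one of the following holds as $t\to\infty$.*

*(i) There are an integer $N\ge0$ and centres $\sigma_i(t)=o(t)$, with $\sigma_{i+1}-\sigma_i\to\infty$, such that*

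$$\sup_n\Big|u_n(t)-\sum_{i=1}^NQ\big(t-2n-\sigma_i(t)\big)\Big|\to0.\tag{10}$$

*Here $N=0$ if $\beta\le\beta_0$, and $NE_*\le E(0)$ otherwise.*

*(ii) $\beta\ge\beta_0$ and $Z(t)\to\infty$.*

We say that the disturbance *dies out* if (i) holds with $N=0$. Thus every disturbance dies out when $\beta<\beta_0$.

**Theorem 2.** *Let $\beta_0<\beta<\beta_c$ and $E(0)<E_*$. Then $S(0)\ne S_*$. If $S(0)<S_*$, the disturbance dies out. If $S(0)>S_*$, then $Z(t)\to\infty$.*

**Theorem 3.** *Every one-QS is unstable. Arbitrarily close to it in $C([-2,0];\ell^2)$ there are data that die out and data with $Z(t)\to\infty$. Both can be obtained by displacing finitely many cars.*

The proofs take six steps.

(1) *The energy decreases.* Let $q_n(t)=u_n(t)-u_{n-1}(t-2)$, the defect in Whitham's relation. For $t<t'\le t+2$,

$$(U_{t'}-U_t)(s-2n)=q_n(s)\qquad(t<s\le t'),\tag{11}$$

and the difference vanishes elsewhere. In particular $G[U_{t+\epsilon}-U_t]=O(\epsilon^2)$. Hence

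$$\frac d{dt}F[U_t]=\sum_n\big[\Psi(u_n(t))-\Psi(u_{n-1}(t-2))-\beta q_n(t)\,(JU_t)(t-2n)\big].$$

The series converges locally uniformly, because $r$ is continuous in $\ell^2$. Next,

$$(JU_t)(t-2n)=\int_{t-1}^tu_n+\int_{t-2}^{t-1}u_{n-1},$$

so (2) gives

$$\dot\mu_n=-\beta q_n.\tag{12}$$

Using $r_n=\Psi'(u_n)$ and $\Psi''\ge1$, we obtain for $t\ge0$

$$\dot E=\sum_n\big[\Psi(u_n(t))-\Psi(u_{n-1}(t-2))-\Psi'(u_n(t))\,q_n\big]\le-\frac12\sum_nq_n^2 .\tag{13}$$

We shall also use the local form

$$F[U]=\int\Big\{\Phi(U(\sigma))+\frac\beta4\int_{-1}^1[U(\sigma+x)-U(\sigma)]^2dx\Big\}\,d\sigma,\qquad\Phi(u)=\Psi(u)-\beta u^2.\tag{14}$$

(2) *The one-QS* solves the profile equation

$$U=W(\beta JU).\tag{15}$$

To check this, put $x=k\sigma$. By (4), $\cosh d+m\sinh k\sinh d=\cosh k\cosh d$. For $M=m-Q$ this gives

$$L_\pm:=\ln\frac{1\pm M}{1\pm m}=\ln\frac{\cosh x+\cosh(d\mp k)}{\cosh x+\cosh d}.\tag{16}$$

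Integrating $p_d=\partial_x\ln[\cosh\frac{x+d}2/\cosh\frac{x-d}2]$, we find $\beta JQ=\frac12(L_--L_+)=\Psi'(Q)$, which is (15). In particular $\mu_n=0$ on the one-QS.

To derive (8), we use

$$\partial_a\ln(\cosh x+\cosh a)=p_a,\qquad \int p_a\,dx=2a,\qquad\int p_ap_b\,dx=c(a+b)-c(a-b).$$

The last formula follows from the second by partial fractions. They give $\int L_\pm\,d\sigma=k\mp2d$ and $\Psi'(Q)=\frac12\int_{-k}^kp_{d+y}\,dy$. Therefore $2\beta G[Q]=\int Q\Psi'(Q)=\Lambda$. The identity $\Psi(Q)=\frac{1+m}2L_++\frac{1-m}2L_-+Q\Psi'(Q)$ then yields (8).

Now vary $\beta$ at fixed $m$, writing $Q_\beta$ for $Q$ and $G_*(\beta)=G[Q_\beta]$. We have

$$G_*=\frac1{8\beta^2}\int_0^k[c(y+2d)+c(y-2d)-2c(y)]\,dy .$$

The function $c$ is strictly convex, since $c''=[(y/2)\coth(y/2)-1]/\sinh^2(y/2)$. So the integrand is positive and increases with $d$. Both $k$ and $d$ decrease to zero as $\beta$ increases to $\beta_c$. Hence $G_*$ is strictly decreasing, and $G_*$ and $S_*$ tend to zero at $\beta_c$.

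By (15), $dS_*/d\beta=\beta\,dG_*/d\beta$. Thus $S_*$ is strictly decreasing too, and integration from $\beta$ to $\beta_c$ gives

$$\beta G_*<S_*<\beta_cG_*,\qquad\text{hence}\qquad 0<E_*<(1-\beta/\beta_c)S_* .\tag{17}$$

(3) *There is no other localized profile.* We show that a nonzero $L^2$ solution of (15), with $0<\beta<\beta_c$, requires $\beta>\beta_0$ and is a translate of $Q$.

If $m=0$, then $\|U\|\le2\beta\|U\|$ forces $U=0$. So let $m>0$ and $\kappa=\beta/\beta_c<1$. A solution is smooth and tends to zero at infinity. For large $|\sigma|$ it satisfies $|U(\sigma)|\le\kappa'\sup_{|x|\le1}|U(\sigma+x)|$ with some $\kappa'<1$, so it decays exponentially.

The function $M=m-U$ obeys Hirota's equation $M'=\beta(1-M^2)[M(\sigma+1)-M(\sigma-1)]$. We apply the standard Miura maps. First,

$$g(\sigma)=\frac{[1+M(\sigma)][1-M(\sigma+1)]}{1-m^2}\quad\text{satisfies}\quad g'=\frac\kappa2\,g\,[g(\sigma+1)-g(\sigma-1)].$$

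Second, with $\sigma=2j+2T/\kappa$, the variables

$$a_j(T)=\tfrac12\sqrt{g(\sigma)g(\sigma+1)},\qquad b_j(T)=\tfrac12[g(\sigma-1)+g(\sigma)]-1\tag{18}$$

solve the Toda equations $\dot a_j=a_j(b_{j+1}-b_j)$ and $\dot b_j=2(a_j^2-a_{j-1}^2)$.

The map $U\mapsto a$ is injective. Indeed, if two solutions have the same $a_j(T)$, then $\ln(g/\tilde g)$ is antiperiodic and decays, so $g=\tilde g$. The difference $D=M-\tilde M$ then obeys

$$D(\sigma+1)=\frac{(1-m^2)g(\sigma)}{[1+M(\sigma)][1+\tilde M(\sigma)]}\,D(\sigma).$$

The factor tends to $(1-m)/(1+m)<1$ as $\sigma\to-\infty$. Since $D$ is bounded, it vanishes.

We quote the following facts from Secs. 2 and 3 of [13]. Suppose that $a_j-\frac12$ and $b_j$ decay exponentially, and let $(Hf)_j=a_jf_{j+1}+a_{j-1}f_{j-1}+b_jf_j$. Then $H$ is uniquely determined by:

- its continuous right reflection coefficient $R(z)$, $|z|=1$;
- its finitely many eigenvalues $(z_i+z_i^{-1})/2$, with $z_i$ real and $0<|z_i|<1$;
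- the norming constants $\gamma_i=\|\psi_+(z_i)\|^{-2}$, where $\psi_+\sim z^j$ as $j\to+\infty$.

Under the Toda flow, $R(z)$ is multiplied by $e^{T(z-1/z)}$ and $\gamma_i$ by $e^{T(z_i-1/z_i)}$.

For (18), advancing $T$ by $\kappa$ is the shift $j\to j+1$. This shift multiplies $R(z)$ by $z^2$ and $\gamma_i$ by $z_i^2$. Thus

$$z^2=e^{\kappa(z-1/z)}\tag{19}$$

at every $z_i$ and wherever $R(z)\ne0$. Equation (19) has finitely many roots on the unit circle, so $R\equiv0$. Its only real root with $0<|z|<1$ is $e^{-k}$, where $k/\sinh k=\kappa$.

If $H$ has no eigenvalue, then $a\equiv\frac12$ and $U=0$. Otherwise the only free datum is one norming constant, and a translation of $U$ gives it any positive value. So there is at most one nonzero solution, up to translation.

Finally, let $f$ be a real normalized eigenvector at $T=0$, with eigenvalue $\cosh k$. The Cauchy–Schwarz inequality gives

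$$\begin{aligned}1+\cosh k&=\frac12\sum_j\Big(\sqrt{g(2j)}\,f_j+\sqrt{g(2j+1)}\,f_{j+1}\Big)^2\\&\le\sum_j\frac{[1+M(2j)]f_j^2+[1-M(2j+2)]f_{j+1}^2}{1-m^2}=1+\cosh2\theta .\end{aligned}$$

Equality would force $f_{j+1}/f_j\to(1+m)/(1-m)>1$ as $j\to+\infty$, which is impossible in $\ell^2$. Hence $k<2\theta$, that is, $\beta>\beta_0$. The solution is then a translate of $Q$.

(4) *The one-QS is the energy barrier.* For $\beta_0<\beta<\beta_c$ we prove that

$$S[U]=S_*\quad\Longrightarrow\quad F[U]\ge E_* .\tag{20}$$

Let $\Gamma(s)=\sup\{G[U]:S[U]\le s\}$. We must show that $\Gamma(S_*)=G_*$. The use of unimodal maximizers is similar to that in [14].

Since $m>0$, we have $\Psi(|u|)\le\Psi(u)$. By the Riesz rearrangement inequality, we may therefore restrict the supremum to nonnegative, even $U$ that are nonincreasing in $|\sigma|$.

The autocorrelation $C(x)=\int U(\sigma)U(\sigma+x)\,d\sigma$ of such a function is nonincreasing in $|x|$. For $\lambda\ge1$, the dilation $U(\sigma/\lambda)$ multiplies $S$ by $\lambda$. It changes $G$ into $\frac\lambda2\int_{-1}^1C(x/\lambda)\,dx\ge\lambda G[U]$. Together with (17), this gives

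$$\frac{\Gamma(s)}s\le\frac{\Gamma(S_*)}{S_*}\quad(0<s\le S_*),\qquad\frac{\Gamma(S_*)}{S_*}>\frac1{\beta_c}.\tag{21}$$

Take a maximizing sequence $U_j$ of such functions for $\Gamma(S_*)$. Then $U_j^2\le S_*/|\sigma|$. By Helly's theorem, a subsequence converges pointwise to some $U$, with $s_1=S[U]\le S_*$. For large $L$,

$$G[U_j]\le G[U_j1_{|\sigma|\le L}]+\int_{|\sigma|>L}U_j^2+O(1/L).$$

On $|\sigma|>L$ we have $U_j^2=[\beta_c^{-1}+O(L^{-1/2})]\Psi(U_j)$. Letting $j\to\infty$ and then $L\to\infty$, we get

$$\Gamma(S_*)\le G[U]+\frac{S_*-s_1}{\beta_c}\le\frac{s_1}{S_*}\Gamma(S_*)+\frac{S_*-s_1}{\beta_c}.$$

By (21), $s_1=S_*$, and $U$ is a maximizer.

The set $\{V:S[V]\le S_*\}$ is convex, so $U$ also maximizes the linear functional $\int V\,JU$ on it. As $\beta'$ runs from $0$ to $\infty$, the entropy of $V=W(\beta'JU)$ increases continuously from $0$ to $\Psi(m+1)\,|\{JU>0\}|$. This limit exceeds $S_*$, because the interval $\{JU>0\}$ is either infinite or longer than $\{U>0\}$.

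Choose $\beta'$ so that $S[V]=S_*$. At each point, $V$ is the unique maximizer of $\beta'v\,JU-\Psi(v)$ over $v\in I$. If $V\ne U$, it would follow that $\int V\,JU>\int U\,JU$. Hence $U=W(\beta'JU)$.

By (21), $G[(1-\epsilon)U]\le S[(1-\epsilon)U]\,\Gamma(S_*)/S_*$, with equality at $\epsilon=0$. Differentiating there and using $\int U\Psi'(U)=2\beta'G[U]$ gives $\beta'\le S_*/\Gamma(S_*)<\beta_c$. Step (3) now identifies $U$ with $Q_{\beta'}$. The strict monotonicity of $S_*$ forces $\beta'=\beta$, which proves (20).

(5) *Resolution into QS's.* We prove Theorem 1 by distinguishing two cases.

Suppose first that $\|U_t\|\to\infty$. We have $\Psi(u)\ge\beta_0u^2$. For $m=0$ this follows from $\Psi''\ge1$. For $m>0$, the difference is $\phi(M)-\phi(m)$, where $\phi$ is even and $\phi'(M)=\operatorname{artanh}M-\theta M/m$. This $\phi$ has its minima at $\pm m$.

Thus (13) and (14) give $(\beta_0-\beta)\|U_t\|^2\le E(0)$. It follows that $\beta\ge\beta_0$, so $\beta>1/2$ and $m>m_c$.

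For $M\ge m_c$, the function $\Phi$ is strictly convex, with a nondegenerate minimum at $u=0$. So $\Phi\ge c_1u^2$ there, for some $c_1>0$. Elsewhere $\Phi\ge-4\beta$ and $u^2\le4$. The set where $m-U_t<m_c$ has measure $2Z(t)$, so

$$c_1\|U_t\|^2\le E(0)+8(\beta+c_1)Z(t).$$

This is alternative (ii).

Suppose now that $\liminf\|U_t\|<\infty$. Since $E\ge-\beta\|U_t\|^2$, the energy decreases to a finite limit $E_\infty$, and $\int_0^\infty\sum_nq_n^2\,dt<\infty$. Also $|\dot r_n|\le2\beta$, so $|\dot q_n|\le4\beta$ for $t\ge2$. Consequently

$$\omega(t):=\sup_n\,\sup_{t-2\le s\le t}|q_n(s)|\to0.$$

By (11) and (12), for $t-2\le s\le t$,

$$\|U_s-U_t\|_\infty\le\omega(t),\qquad|\mu_n(s)-\mu_n(t)|\le2\beta\omega(t).\tag{22}$$

Take any $t_j\to\infty$ along which $U_j=U_{t_j}$ is bounded in $L^2$. By (7), $\sum_n\mu_n(t_j)^2$ is bounded. Hence $r_n(t_j)$ and $r_{n-1}(t_j-2)$ are bounded uniformly in $n$ and $j$. Since $\Psi'$ is locally Lipschitz inside $I$, their difference is $O(\omega(t_j))$. Now

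$$\mu_n(t)-\mu_{n-1}(t-2)=r_n(t)-r_{n-1}(t-2)-\beta\,[J(U_t-U_{t-2})](t-2n).$$

With (22), this shows that $\sup_n|\mu_n(t_j)-\mu_{n-1}(t_j)|\to0$. The bound in $\ell^2$ then forces $\sup_n|\mu_n(t_j)|\to0$.

At $\sigma=s-2n$, with $t_j-2<s\le t_j$, we have $U_j(\sigma)=W\big(\beta(JU_s)(\sigma)+\mu_n(s)\big)$. Using (22) again,

$$\|U_j-W(\beta JU_j)\|_\infty\to0.\tag{23}$$

The functions $W(\beta JU_j)$ are uniformly Lipschitz. So any sequence of translates of $U_j$ has a subsequence converging locally uniformly to an $L^2$ solution of (15). By step (3), the limit is zero or a translate of $Q$.

If $\|U_j\|_\infty$ does not tend to zero, we centre at points where $|U_j|$ stays away from zero and extract one copy of $Q$. If the remainder does not tend to zero uniformly, we repeat the procedure. The new points must recede from all earlier centres. Each copy contributes $\|Q\|^2$ to $\liminf\|U_j\|^2$, so the procedure stops. Along a subsequence,

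$$\Big\|U_j-\sum_{i=1}^NQ(\cdot-\sigma_{ij})\Big\|_\infty\to0,\tag{24}$$

with diverging distances between the centres.

We next split the integral (14) into the windows $|\sigma-\sigma_{ij}|\le L$ and their complement. In each window the integrand converges to that of $Q$. On the complement $U_j$ is uniformly small for large $L$ and $j$, and $\Phi(u)=(\beta_c-\beta)u^2+O(u^3)$. Letting $j\to\infty$ and then $L\to\infty$ gives

$$E_\infty\ge NE_*+(\beta_c-\beta)\limsup_j\big(\|U_j\|^2-N\|Q\|^2\big).\tag{25}$$

The last limit is nonnegative. For $\beta\le\beta_0$, the terms containing $N$ are absent.

Since $E_*>0$, (25) bounds both $N$ and $\limsup\|U_j\|$ in terms of $E_\infty$ and the model parameters alone. Call the latter bound $R_0$. Then $\liminf\|U_t\|\le R_0$. If $\|U_t\|$ were unbounded, continuity would give times $t_j\to\infty$ with $\|U_{t_j}\|=R_0+1$, a contradiction. So $\|U_t\|$ is bounded, and every sequence $t_j\to\infty$ has a subsequence satisfying (24).

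It follows that $U_t$ is uniformly approximated, as $t\to\infty$, by a sum of $N(t)$ separating copies of $Q$. The profile $Q$ has a single hump. Hence two such sums that are uniformly close have equally many terms and nearby centres. By (22), $N(t)$ is eventually constant, and the ordered centres move by $o(1)$ over time intervals of length 2. Thus $\sigma_i(t)=o(t)$.

Since $u_n(t)=U_t(t-2n)$, we obtain (10). The bound $NE_*\le E(0)$ follows from (25). Finally, (10) keeps $Z$ bounded, so (i) and (ii) exclude each other. Theorem 1 is proved.

(6) *Threshold and instability.* Let $E(0)<E_*$. Then $F[U_t]<E_*$ for all $t\ge0$. By (20) and continuity, $S(t)-S_*$ never vanishes and keeps its sign. Moreover, alternative (i) can occur only with $N=0$.

If $S(0)<S_*$, then $\|U_t\|^2<2S_*$. So (i) holds and the disturbance dies out.

If $S(0)>S_*$, suppose that (i) holds. Then $\|U_t\|$ is bounded and $\|U_t\|_\infty\to0$, so $S(t)=[\beta_c+o(1)]\|U_t\|^2$. By (25) and (17),

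$$E_\infty\ge(1-\beta/\beta_c)S_*>E_*,$$

a contradiction. This proves Theorem 2.

For Theorem 3, keep $\beta$ fixed in (2) and (6), and take $\beta'\ne\beta$ close to it. Step (2) gives

$$\frac d{d\beta'}F[Q_{\beta'}]=(\beta'-\beta)\,\frac{dG_*(\beta')}{d\beta'},$$

so $F[Q_{\beta'}]<E_*$. For $-2\le t\le0$ and small $\epsilon>0$, choose

$$r_n(t)=\beta'(JQ_{\beta'})(t-2n)-(\beta'-\beta)\max(0,1+t/\epsilon)\,(JQ_{\beta'})(-2n).$$

This datum lies within $O(|\beta'-\beta|)$ of the one-QS, uniformly in $\epsilon$. As $\epsilon\to0$, we have $U_0\to Q_{\beta'}$ in $L^2$. Hence $\mu_n(0)=\beta\,[J(Q_{\beta'}-U_0)](-2n)$ tends to zero in $\ell^2$, and

$$E(0)\to F[Q_{\beta'}]<E_*,\qquad S(0)\to S_*(\beta').$$

For small $\epsilon$, Theorem 2 gives decay if $\beta'>\beta$, and $Z(t)\to\infty$ if $\beta'<\beta$.

These strict inequalities persist under small changes of the datum. Perturbations with finitely many nonzero components and zero sum are dense in $C([-2,0];\ell^2)$, and they correspond to displacing finitely many cars. Theorem 3 is proved.

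Four comments conclude the letter.

(a) If $\sum_nu_n(t)^2$ stays bounded, alternative (i) holds. Whitham's velocity $1/(2\tau)$ is then a consequence of the dynamics, and QS's cannot keep different asymptotic velocities. A square-summable co-moving wave has $\mu_n=0$, since $\mu_n$ is then independent of $n$. By step (3), there is therefore no localized co-moving two-QS solution.

(b) Both $E$ and $S$ are constant on co-moving waves, so they are pseudo-conserved in the sense of [1]. Theorem 2 provides, for $E<E_*$, the labelling of initial conditions proposed there. The one-QS itself has $E=E_*$ and shows neither behaviour. Theorems 1 and 3 also identify $\beta_0$, the value at which the uniform flow is an end state of the shock of [1], as the threshold of global stability.

(c) Theorem 3 disproves the stability of the one-QS on the infinite line. It does not conflict with the stable clusters seen in simulations on a circuit, whose fixed length limits the growth of a cluster. The stability of the shock cannot be deduced from that of the one-QS, and we make no claim about it.

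(d) We have not determined the growth rate or the shape of the congestion in alternative (ii), nor whether (ii) occurs at $\beta=\beta_0$. We also leave open whether $N\ge2$ is realized in (10), and what happens for $\beta\ge\beta_c$.

**References**

[1] Y. Igarashi, K. Itoh, K. Nakanishi, K. Ogura and K. Yokokawa, *Quasi-Solitons in Dissipative Systems and Exactly Solvable Lattice Models*, patt-sol/9902001.

[2] G. B. Whitham, Proc. R. Soc. London A **428**, 49 (1990).

[3] Y. Igarashi, K. Itoh and K. Nakanishi, J. Phys. Soc. Jpn. **68**, 791 (1999); K. Hasebe, A. Nakayama and Y. Sugiyama, patt-sol/9812003; K. Nakanishi, patt-sol/9909005.

[4] Y. Igarashi, K. Itoh, K. Nakanishi, K. Ogura and K. Yokokawa, patt-sol/9908002.

[5] Y. Tutiya and M. Kanai, nlin/0701055.

[6] K. Ikeda and T. Miyaji, arXiv:2605.15629.

[7] D. Helbing and M. Moussaid, arXiv:0807.4006.

[8] L. E. Payne and D. H. Sattinger, Israel J. Math. **22**, 273 (1975).

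[9] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).

[10] E. Goles and J. Olivos, Discrete Math. **30**, 187 (1980); C. M. Marcus and R. M. Westervelt, Phys. Rev. A **40**, 501 (1989).

[11] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[12] A. De Masi, E. Olivieri and E. Presutti, Markov Process. Related Fields **6**, 439; P. Buttà, A. De Masi and E. Rosatelli, *Slow motion and metastability for a non local evolution equation*, mp_arc 02-421.

[13] H. Krüger and G. Teschl, Rev. Math. Phys. **21**, 61 (2009), arXiv:0804.4693.

[14] M. Herrmann, *Unimodal wave trains and solitons in convex FPU chains*, arXiv:0901.3736.
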